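\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dm}{\mathsf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\td}{\boldsymbol{\delta}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wh}{\widehat}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\sr}{\operatorname{sr}}
\newcommand{\vm}{\operatorname{vm}}

\begin{document}

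\title[Directional Quasi-tight Framelets with High Vanishing Moments]{Directional Quasi-tight Framelets with High Vanishing Moments and Optimally Sparse High-pass Filters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diao and Han showed that an arbitrary compactly supported refinable function yields one quasi-tight framelet with directional two-tap filters and another with the highest possible order $m$ of vanishing moments. They asked how to obtain both properties at once. We do this for every dimension and every dilation matrix, using high-pass filters with at most $2m$ taps lying on two parallel lines. The number $2m$ is optimal. For each low-pass filter the least possible number of taps is either $m+1$ or $2m$, and a finite test decides which. For dyadic dilation in dimension at least two, $2m$ taps can be necessary whatever moment correcting filter is used in the oblique extension principle. For almost every low-pass filter with a large enough support, however, some moment correcting filter allows all high-pass filters to have just $m+1$ collinear taps. We also prove that the highest order of vanishing moments is always attained by pure $m$-fold differences that are no wider than the low-pass filter in any coordinate.
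\end{abstract}

\maketitle

\section{Introduction and Motivations}

Vanishing moments make a framelet expansion sparse where a function is smooth. Directionality helps near edges, and filters with few nonzero coefficients make the transform cheap. This paper determines how far these properties can be combined when the refinable function is prescribed. We begin with the definitions.

Let $\dm$ be a $d\times d$ \emph{dilation matrix}, that is, an integer matrix whose eigenvalues have modulus greater than one, and put $N:=|\det\dm|$. A \emph{filter} is a finitely supported sequence $u=\{u[k]\}_{k\in\Z^d}$, and its nonzero coefficients are its \emph{taps}. We identify $u$ with the Laurent polynomial $u(z)=\sum_k u[k]z^k$ and put $\wh u(\xi):=u(e^{-i\xi_1},\ldots,e^{-i\xi_d})$. We write
\[
\td_\alpha:=z^\alpha,\qquad \nabla_k u:=(1-z^k)u,\qquad z^{\dm}:=(z^{\dm e_1},\ldots,z^{\dm e_d}),\qquad \one:=(1,\ldots,1).
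\]
The \emph{width} $\wid_i(u)$ is the largest difference between the $i$th coordinates of two points in the support of $u$, and $\deg_i(u)$ is the largest $|k_i|$ with $u[k]\ne0$.

Let $\cI$ be the ideal of Laurent polynomials vanishing at $\one$. A filter $u$ has \emph{order $m$ vanishing moments} if $u\in\cI^m$, or equivalently, if $\sum_k u[k]p(k)=0$ for all polynomials $p$ of degree less than $m$. The largest such $m$ is $\vm(u)$. Let $\Gamma$ be a set of representatives of $\Z^d/\dm\Z^d$, and let $G:=\{\omega\in(\C\setminus\{0\})^d:\omega^{\dm}=\one\}$ be its character group. Products and powers of points are taken coordinatewise. A \emph{low-pass filter} is a real filter $a$ with $a(\one)=1$. It has \emph{order $m$ sum rules} if it vanishes to order $m$ at each $\omega\in G\setminus\{\one\}$, and the largest such $m$ is $\sr(a,\dm)$.

A \emph{moment correcting filter} is a real filter $\Theta$ with $\Theta(z^{-1})=\Theta(z)$ and $\Theta(\one)=1$. With the Kronecker symbol $\delta_{\omega,\one}$, define
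\begin{equation}\label{T}
T_\omega(z):=\delta_{\omega,\one}\Theta(z)-\Theta(z^{\dm})a(z^{-1})a(\omega z),\qquad\omega\in G.
\end{equation}
Real \emph{high-pass filters} $b_1,\ldots,b_s$ and signs $\eps_1,\ldots,\eps_s\in\{-1,1\}$ form a \emph{quasi-tight $\dm$-framelet filter bank} for $(a,\Theta)$ if
\begin{equation}\label{bank}
\sum_{\ell=1}^s\eps_\ell\, b_\ell(z^{-1})b_\ell(\omega z)=T_\omega(z),\qquad\omega\in G.
\end{equation}
Define $\wh\phi(\xi):=\prod_{j\ge1}\wh a((\dm^\tp)^{-j}\xi)$ and $\wh{\psi^\ell}(\dm^\tp\xi):=\wh{b_\ell}(\xi)\wh\phi(\xi)$. Suppose that $\phi\in L_2(\R^d)$ and that all $b_\ell$ lie in $\cI$. By the oblique extension principle (\cite{chs,dhrs}; see \cite[Section~2.1]{hl} for the form used here), the functions $\psi^\ell_{j,k}:=N^{j/2}\psi^\ell(\dm^j\cdot-k)$ then form a frame of $L_2(\R^d)$, and every $f\in L_2(\R^d)$ satisfies
\[
f=\sum_{j\in\Z}\sum_{\ell=1}^s\sum_{k\in\Z^d}\eps_\ell\la f,\psi^\ell_{j,k}\ra\psi^\ell_{j,k}.
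\]
The terms with $j<0$ add up to $\sum_k\la f,\tilde\phi(\cdot-k)\ra\phi(\cdot-k)$, where $\wh{\tilde\phi}=\wh\Theta\wh\phi$. Each $\psi^\ell$ has compact support and the same order of vanishing moments as $b_\ell$. We therefore state all results for filter banks. For $\Theta=1$ they give quasi-tight framelets in exactly the sense of \cite{dh}.

If all $b_\ell$ in \eqref{bank} have order $m\ge1$ vanishing moments, then $T_\one\in\cI^{2m}$ and all $T_\omega\in\cI^m$. Hence
\begin{equation}\label{adm}
\sr(a,\dm)\ge m\quad\text{and}\quad T_\one\in\cI^{2m}.
\end{equation}
We call $(a,\Theta)$ \emph{$m$-admissible} if \eqref{adm} holds. For $\Theta=1$ this means that
\[
m\le m_a:=\min\bigl(\sr(a,\dm),\tfrac12\vm(1-a(z^{-1})a(z))\bigr).
\]
Any $m\le\sr(a,\dm)$ is reached by taking $\Theta=\theta(z^{-1})\theta(z)$, where $\theta$ is real and $\wh\theta\,\wh\phi=1+O(\|\xi\|^{2m})$ as $\xi\to0$.

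Let us recall what is known. Tight framelets, for which all $\eps_\ell=1$, are tied to sums of squares \cite{cpss}. Directional tight framelets with two-tap filters were built for low-pass filters with nonnegative coefficients in \cite{hlz,akps,dh}. They have only one vanishing moment. For $\Theta=1$ and an arbitrary $a$ with $\sr(a,\dm)\ge1$, Diao and Han \cite[Theorems~1 and~2]{dh} constructed two different quasi-tight filter banks. The first consists of filters $c(\td_\alpha-\td_\beta)$. The second has order $m_a$ vanishing moments, but its filters have no directional structure and can be much longer than $a$. They also obtained differencing filters of high order under an additional solvability hypothesis \cite[Corollary~9]{dh}, and they closed with the problem of combining directionality and high vanishing moments. Later work treats the number of generators in dimension one \cite{dh2}, and general $\Theta$ and refinable vectors \cite{hl}. To our knowledge, no bound on the number of taps that is independent of $a$ was known for $d\ge2$ and $m\ge2$.

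Our main result solves this problem under the necessary condition \eqref{adm} alone. Put
\[
L_i:=\max\bigl(\deg_i(\Theta),\ \deg_i(\Theta(z^{\dm}))+\wid_i(a)\bigr),\qquad i=1,\ldots,d.
\]
Then $\deg_i(T_\omega)\le L_i$, and $L_i=\wid_i(a)$ when $\Theta=1$.

\begin{theorem}\label{thm:main}
Let $\dm$ be a dilation matrix, let $(a,\Theta)$ be $m$-admissible, and put $L_i^*:=\max(L_i,m^2+m)$. There is a quasi-tight $\dm$-framelet filter bank for $(a,\Theta)$ in which every high-pass filter has the form
\begin{equation}\label{form}
c\,\nabla_k^{m-1}(\td_\alpha-\td_\beta),\qquad c\in\R,\quad k,\alpha,\beta\in\Z^d,\quad 0<\|k\|_\infty\le m,
\end{equation}
with $\wid_i(b_\ell)\le L_i^*$ for all $i,\ell$ and $s\le\frac N2\bigl(\prod_i(2L_i^*+1)-1\bigr)$. In particular, each $b_\ell$ has order $m$ vanishing moments, is symmetric or antisymmetric, and has at most $2m$ taps lying on two parallel lines.

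There is also a filter bank with the same bounds on $k$, on the widths and on $s$, in which every high-pass filter is $c\nabla_k^m\td_\alpha$ or $c\nabla_k^m(\td_\alpha-\td_\beta)$.
\end{theorem}

For $m=1$ the filters \eqref{form} are the two-tap filters of \cite[Theorem~1]{dh}. In the second bank, all $m$ vanishing moments of a filter are directional ones along $k$. If different directions are allowed within one filter, the term $m^2+m$ can be removed.

\begin{theorem}\label{thm:support}
If $(a,\Theta)$ is $m$-admissible, there is a quasi-tight $\dm$-framelet filter bank for $(a,\Theta)$ in which every high-pass filter has the form $c\nabla_{k_1}\cdots\nabla_{k_m}\td_\alpha$ and satisfies $\wid_i(b_\ell)\le L_i$ for all $i$.
\end{theorem}

For $\Theta=1$ these widths are optimal for every $a$, because \eqref{bank} with $\omega=\one$ forces $\max_\ell\wid_i(b_\ell)\ge\wid_i(a)$. Hence Theorem~\ref{thm:main} also has optimal widths once all $\wid_i(a)\ge m^2+m$.

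Ideally, each high-pass filter would live on a single line and have only $m+1$ taps. Let $\tau(a,\Theta,m)$ be the least $n$ such that $(a,\Theta)$ has a quasi-tight filter bank whose high-pass filters all have order $m$ vanishing moments and at most $n$ taps. Call $k\in\Z^d$ \emph{primitive} if its entries have greatest common divisor one, and consider the condition
\begin{equation}\label{line}
\bigl((1-w)(1-\omega^kw)\bigr)^m\quad\text{divides}\quad T_{\omega,k}(w):=\sum_{n\in\Z}T_\omega[nk](w^n-1)
\end{equation}
for all $\omega\in G$ and all primitive $k$. Only finitely many $T_{\omega,k}$ are nonzero.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item Let $(a,\Theta)$ be $m$-admissible. If \eqref{line} holds, then $\tau(a,\Theta,m)=m+1$, and this is attained by filters with collinear taps. Otherwise $\tau(a,\Theta,m)=2m$.
\item Let $d,m\ge2$. For every $d\times d$ dilation matrix there is a low-pass filter $a$ with $\phi\in L_2(\R^d)$, $m_a=m$ and $\tau(a,1,m)=2m$.
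\item Let $d,m\ge2$ and $\dm=2I_d$. There is a low-pass filter $a$ with $\phi\in L_2(\R^d)$ and $\sr(a,\dm)=m$ such that $\tau(a,\Theta,m)=2m$ for every $\Theta$ for which $(a,\Theta)$ is $m$-admissible.
\end{enumerate}
\end{theorem}

So the ideal statement is false, even with a free choice of $\Theta$. Our last result shows that it is nevertheless true generically. We call $a$ \emph{nondegenerate} if, for every $\zeta\in(\C\setminus\{0\})^d$ and $\lambda\in\Z^d\setminus\{0\}$, the $N^2+1$ Laurent polynomials
\begin{equation}\label{nondeg}
1\quad\text{and}\quad a(\eta^{-1}z^{-1})a(\eta'z),\qquad\eta,\eta'\in G,
\end{equation}
become linearly independent functions of $w$ under the substitution $z=\zeta w^\lambda:=(\zeta_iw^{\lambda_i})_{i}$.

\begin{theorem}\label{thm:generic}
Let $\dm$ be a dilation matrix and $m\in\N$.
\begin{enumerate}
\item If $a$ is a nondegenerate low-pass filter with $\sr(a,\dm)\ge m$, there are a moment correcting filter $\Theta$ and a quasi-tight $\dm$-framelet filter bank for $(a,\Theta)$ in which every high-pass filter has order $m$ vanishing moments and exactly $m+1$ taps, all on one line.
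\item For all sufficiently large $n$, almost every element of the affine space of low-pass filters supported in $[-n,n]^d$ with order $m$ sum rules is nondegenerate.
\end{enumerate}
\end{theorem}

The paper is organized as follows. Section~2 proves Theorems~\ref{thm:main} and~\ref{thm:support}. Section~3 proves Theorem~\ref{thm:sharp}, and Section~4 proves Theorem~\ref{thm:generic}. Section~5 gives examples and lists the questions that remain.

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:support} on Differencing Filters}

All linear spans are taken over $\C$. Put
\[
[u,v]_\omega(z):=u(z^{-1})v(\omega z),\qquad q_k(z):=(1-z^{-k})(1-\omega^kz^k),
\]
where the dependence of $q_k$ on $\omega$ is suppressed. For a set $\cB$ of real filters, we call $(u,v)$ a \emph{$\cB$-pair} if $u(x)v(y)+v(x)u(y)$ lies in the span of $\{b(x)b(y):b\in\cB\}$. Write $f^{\otimes2}:=f(x)f(y)$. For $u=f_1-f_2$ and $v=f_3-f_4$ we have
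\[
u(x)v(y)+v(x)u(y)=(f_1-f_4)^{\otimes2}+(f_2-f_3)^{\otimes2}-(f_1-f_3)^{\otimes2}-(f_2-f_4)^{\otimes2}.
\]
By bilinearity, this gives the following principle.
\begin{enumerate}
\item[(P)] If $\cB$ contains all differences of members of a family $\{f_p\}$, then any two elements of the span of these differences form a $\cB$-pair.
\end{enumerate}
Polarization of this kind, and the separate treatment of each $\omega$ below, also underlie the proofs in \cite{dh}.

\begin{lemma}\label{lem:reduce}
Let $\cB$ be a set of real filters that is closed under integer shifts and real multiples. Suppose that each $T_\omega$ is a linear combination of polynomials $[u,v]_\omega$ with $\cB$-pairs $(u,v)$. Then $(a,\Theta)$ has a quasi-tight filter bank with all $b_\ell\in\cB$. If every $b\in\cB$ satisfies $b\in\cI$ and $\wid_i(b)\le n_i$, one can take $s\le\frac N2(\prod_i(2n_i+1)-1)$.
\end{lemma}

\begin{proof}
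The substitution $z\mapsto\omega^{-1}z^{-1}$ fixes $T_\omega$ and turns $[u,v]_\omega$ into $[v,u]_\omega$. Hence $T_\omega$ is a combination of the sums $[u,v]_\omega+[v,u]_\omega$, and thus of polynomials $[b,b]_\omega$ with $b\in\cB$. For $\eta\in G$,
\[
\frac1N\sum_{\gamma\in\Gamma}\omega^{-\gamma}[z^\gamma b,z^\gamma b]_\eta=\delta_{\omega,\eta}[b,b]_\omega.
\]
Therefore there are $b_\ell\in\cB$ and $\lambda_\ell\in\C$ such that $T_\eta=\sum_\ell\lambda_\ell[b_\ell,b_\ell]_\eta$ for all $\eta$ simultaneously. Conjugating coefficients turns $T_\eta$ into $T_{\bar\eta}$ and $[b,b]_\eta$ into $[b,b]_{\bar\eta}$. So we may replace $\lambda_\ell$ by its real part. Absorbing $|\lambda_\ell|^{1/2}$ into $b_\ell$ gives \eqref{bank}.

We may assume that the tuples $([b_\ell,b_\ell]_\eta)_{\eta\in G}$ are linearly independent over $\R$. The tuple of $b$ depends linearly on the real numbers $B(\gamma,j):=\sum_{x\in\gamma+\dm\Z^d}b[x-j]b[x]$. They vanish unless $|j_i|\le n_i$ for all $i$, and they satisfy $B(\gamma,-j)=B(\gamma+j,j)$ and $\sum_jB(\gamma,j)=0$. Hence they are determined by their values for $\gamma\in\Gamma$ and one $j$ from each pair $\pm j\ne0$. This proves the bound on $s$.
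\end{proof}

Let $\cI_\omega$ be the ideal of the point $\omega^{-1}$, and put $J_\omega:=\cI^m\cI_\omega^m$. If $(a,\Theta)$ is $m$-admissible, then $T_\omega\in J_\omega$ for every $\omega$. Indeed, $J_\one=\cI^{2m}$, while $a(\omega z)\in\cI^m$ and $a(z^{-1})\in\cI_\omega^m$ for $\omega\ne\one$. The key fact is that $J_\omega$ is generated by purely directional elements. Let $\cK:=\{k\in\Z^d:0<\|k\|_\infty\le m\}$.

\begin{lemma}\label{lem:ideal}
The polynomials $q_k^m$, $k\in\cK$, generate $J_\omega$. Moreover, let $n_i\ge m^2+m$, and let $f\in J_\omega$ satisfy $\deg_i(f)\le n_i$ for all $i$. Then $f=\sum_{k\in\cK}q_k^mu_k$ with $\deg_i(u_k)\le n_i-m|k_i|$.
\end{lemma}

\begin{proof}
Clearly $q_k^m\in J_\omega$. It suffices to prove generation after localizing at each point $\zeta\in(\C\setminus\{0\})^d$.

Let $\zeta\notin\{\one,\omega^{-1}\}$. We claim that $q_k(\zeta)\ne0$ for some $k\in\cK$. If all $q_{e_i}(\zeta)$ vanish, then $\zeta_i\in\{1,\omega_i^{-1}\}$ for all $i$. So there are $i\ne j$ with $\zeta_i=\omega_i^{-1}\ne1$ and $\zeta_j=1\ne\omega_j^{-1}$. Then $k=e_i+e_j$ satisfies $\zeta^k\ne1$ and $\omega^k\zeta^k\ne1$, as claimed.

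The substitution $z\mapsto\omega^{-1}z^{-1}$ fixes $q_k$ and exchanges $\one$ with $\omega^{-1}$, so only $\zeta=\one$ remains. If $\omega=\one$, put $n:=2m$ and $\cK':=\cK$. Otherwise put $n:=m$ and $\cK':=\{k\in\cK:\omega^k\ne1\}$. Locally $J_\omega=\cI^n$, and for $k\in\cK'$ the class of $q_k^m$ in $\cI^n/\cI^{n+1}$ is a nonzero multiple of $(k\cdot(z-\one))^n$. By Nakayama's lemma, it is enough that these powers span the forms of degree $n$. By duality, we must show that a form $p$ of degree $n$ vanishing on $\cK'$ is zero.

If $\omega=\one$, then $p$ has degree $2m$ and vanishes on the grid $\{-m,\ldots,m\}^d$, so $p=0$. Otherwise choose $i$ with $\omega_i\ne1$. Since $p(e_i)=0$, the degree of $p$ in the $i$th variable is less than $m$. Of any two grid points differing by $e_i$, at least one lies in $\cK'$. So each grid line parallel to $e_i$ contains at least $m$ points of $\cK'$. Thus $p$ vanishes on the whole grid, and again $p=0$.

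For the degree bound, note that $Q_i:=q_{e_i}^m$ depends only on $z_i$ and has extreme terms $z_i^{-m}$ and $z_i^m$. Division in one variable at a time writes any $u$ as $r+\sum_iQ_iv_i$ with $r$ supported in $[-m,m-1]^d$. The remainder $r$ is unique, since these monomials form a basis modulo $(Q_1,\ldots,Q_d)$. If $\deg_j(u)\le n_j$ for all $j$, the division gives $\deg_j(v_i)\le n_j-m\delta_{i,j}$.

Now take any representation $f=\sum_kq_k^mu_k$, and let $r_k$ be the remainder of $u_k$. Then $\deg_i(r_k)\le m\le n_i-m|k_i|$. The polynomial $f-\sum_kq_k^mr_k$ lies in $(Q_1,\ldots,Q_d)$ and has degrees at most $n_j$. Dividing it and adding the quotient $v_i$ to $r_{e_i}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K:=\prod_i[0,L_i^*]$. By Lemma~\ref{lem:ideal}, $T_\omega$ is a combination of terms $q_k^mz^j$ with $k\in\cK$ and $|j_i|\le L_i^*-m|k_i|$. The box $\{\alpha\in K:\alpha+mk\in K\}$ has side lengths $L_i^*-m|k_i|$, so $j=\beta-\alpha$ for two of its lattice points. Then $u:=\nabla_k^m\td_\alpha$ and $v:=\nabla_k^m\td_\beta$ are supported in $K$, and $q_k^mz^j=\omega^{-\beta}[u,v]_\omega$.

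Let $\cB$ be the set of filters \eqref{form} with widths at most $L_i^*$. Apply (P) to the family $f_p:=\nabla_k^{m-1}\td_p$, $p\in\{\alpha,\alpha+k,\beta,\beta+k\}$, whose members are supported in $K$. Since $u=f_\alpha-f_{\alpha+k}$ and $v=f_\beta-f_{\beta+k}$, we see that $(u,v)$ is a $\cB$-pair. Lemma~\ref{lem:reduce} now gives the first filter bank. For the second one, apply (P) to the family $\{0,u,v\}$ instead.
\end{proof}

For $L\in\N_0^d$, let $K_L:=\prod_i[0,L_i]$, and let $V_L$ be the space of complex filters in $\cI^m$ supported in $K_L$. It has the basis $(\one-z)^\mu$ with $0\le\mu\le L$ and $|\mu|\ge m$, where $\le$ is coordinatewise. Let $\cS_{m,L}$ be the span of all $b(x)b(y)$ with $b=\nabla_{k_1}\cdots\nabla_{k_m}\td_\alpha$ supported in $K_L$.

\begin{lemma}\label{lem:box}
For all $u,v\in V_L$ we have $u(x)v(y)+v(x)u(y)\in\cS_{m,L}$.
\end{lemma}

\begin{proof}
Put $X:=\one-x$, $Y:=\one-y$ and $\{\mu,\nu\}:=X^\mu Y^\nu+X^\nu Y^\mu$. We show by induction on $m$, for all $L$, that $\{\mu,\nu\}\in\cS_{m,L}$ whenever $\mu,\nu\le L$ and $|\mu|,|\nu|\ge m$. The case $m=1$ is (P) for the family $\td_p$, $p\in K_L$.

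Let $m\ge2$, and note that $\cS_{1,L'}\cS_{m-1,L''}\subseteq\cS_{m,L}$ if $L'+L''\le L$. If $\mu_i,\nu_i\ge1$ for some $i$, then
\[
\{\mu,\nu\}=X_iY_i\{\mu-e_i,\nu-e_i\}\in\cS_{1,e_i}\cS_{m-1,L-e_i}.
\]
Otherwise $\mu+\nu\le L$. If $|\alpha|,|\beta|\ge m-1$ and $\alpha+\beta+e_p+e_q\le L$, the induction hypothesis gives
\begin{equation}\label{swap}
\{\alpha+e_p,\beta+e_q\}+\{\alpha+e_q,\beta+e_p\}=\{e_p,e_q\}\{\alpha,\beta\}\in\cS_{m,L}.
\end{equation}
Write $\mu=\mu'+e_i+e_j$ and $\nu=\nu'+e_l$ with $\mu',\nu'\ge0$, and put
\[
A:=\{\mu,\nu\},\quad B:=\{\mu'+e_i+e_l,\nu'+e_j\},\quad C:=\{\mu'+e_j+e_l,\nu'+e_i\}.
\]
By \eqref{swap}, the sums $A+B$, $A+C$ and $B+C$ lie in $\cS_{m,L}$. Hence so does $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:support}]
Let $L:=(L_1,\ldots,L_d)$. By Lemmas~\ref{lem:reduce} and~\ref{lem:box}, it suffices to write each $T_\omega$ as a combination of $[u,v]_\omega$ with $u,v\in V_L$.

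The polynomial $z^LT_\one$ is a combination of the $(\one-z)^\kappa$ with $0\le\kappa\le2L$ and $|\kappa|\ge2m$. Halve the entries of $\kappa$, rounding the odd ones alternately up and down. This gives $\kappa=\mu+\nu$ with $\mu,\nu\le L$ and $|\mu|,|\nu|\ge m$. Then $z^{-L}(\one-z)^\kappa=[u,v]_\one$ for $u:=z^L(\one-z^{-1})^\mu$ and $v:=(\one-z)^\nu$, both of which lie in $V_L$.

Let $\omega\ne\one$. By the definition of $L$, the polynomial $T_\omega$ is a combination of products $f(z^{-1})g(\omega z)$, where $f$ and $g$ are shifts of $a$ supported in $K_L$. By the sum rules, $u:=z^Lg(\omega z^{-1})$ and $v:=z^Lf(\omega z^{-1})$ lie in $V_L$. Finally, $[u,v]_\omega=\omega^Lf(z^{-1})g(\omega z)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp} on the Least Number of Taps}

The next lemma is a known fact on Cayley--Bacharach sets \cite{bcd}. We include a short proof.

\begin{lemma}\label{lem:cb}
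A nonzero filter $b\in\cI^m$ with at most $2m-1$ taps is supported on a line and has at least $m+1$ taps.
\end{lemma}

\begin{proof}
Let $S$ be the support of $b$. No product of at most $m-1$ affine functions can be nonzero at exactly one point $x_0$ of $S$.

Suppose that every line contains at most $m$ points of $S$. Fix $x_0\in S$ and list the other points so that those on a common line through $x_0$ are consecutive. The line joining the $i$th and the $(i+m-1)$th point then misses $x_0$. For each $i\le m-1$, choose an affine function that vanishes at those of these two points that exist, but not at $x_0$. Their product gives a contradiction.

So some line contains at least $m+1$ points of $S$. If $x_0\in S$ is not on it, use one affine function for the line and one for each of the at most $m-3$ other points. This is again a contradiction.
\end{proof}

Define $W_\omega:=\sum_{k\text{ primitive}}q_k^m\,\C[z^k,z^{-k}]$. The summands for $k$ and $-k$ coincide.

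\begin{lemma}\label{lem:line}
For an $m$-admissible pair $(a,\Theta)$ the following are equivalent:
\begin{enumerate}
\item[(i)] there is a quasi-tight filter bank with each $b_\ell\in\cI^m$ supported on a line;
\item[(ii)] $T_\omega\in W_\omega$ for all $\omega\in G$;
\item[(iii)] condition \eqref{line} holds;
\item[(iv)] there is a quasi-tight filter bank with each $b_\ell\in\cI^m$ having $m+1$ collinear taps.
\end{enumerate}
\end{lemma}

\begin{proof}
A filter in $\cI^m$ supported on a line has the form $b=z^\alpha(1-z^k)^mu(z^k)$ with $k$ primitive. Hence $[b,b]_\omega\in W_\omega$, and (i) implies (ii).

Suppose that $T_\omega=\sum_kf_k(z^k)$, with one primitive $k$ from each pair $\pm k$ and with $f_k(1)=0$. Then $f_k=T_{\omega,k}$, since both vanish at $1$ and they have the same nonconstant terms. Conversely, $T_\omega(\one)=0$ gives $T_\omega=\sum_kT_{\omega,k}(z^k)$. So (ii) and (iii) are equivalent.

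Assume (ii). Then $T_\omega$ is a combination of terms $[u,v]_\omega$, where $u,v\in\cI^m$ are supported on a common ray $\N_0k$. For $n\ge m-1$, let $f_n$ be the filter that carries, at the points $pk$, the weights of the divided difference with the $m$ nodes $p=0,\ldots,m-2,n$. The differences $f_n-f_{n'}$ lie in $\cI^m$ and have at most $m+1$ taps. They span all filters in $\cI^m$ supported on the ray. Indeed, subtracting multiples of $f_n-f_{m-1}$ leaves a filter in $\cI^m$ with at most $m$ taps, which is zero by Lemma~\ref{lem:cb}. Now (P) and Lemma~\ref{lem:reduce} give (iv), after zero filters are discarded. Finally, (iv) trivially implies (i).
\end{proof}

We shall use the standard fact that $\phi\in L_2(\R^d)$ if
\begin{equation}\label{qmf}
\sum_{\omega\in G}|a(\omega z)|^2\le1\quad\text{whenever }|z_1|=\cdots=|z_d|=1.
\end{equation}
Indeed, the integral of $\prod_{j=1}^n|\wh a((\dm^\tp)^{-j}\xi)|^2$ over $(\dm^\tp)^n[-\pi,\pi)^d$ is then at most $(2\pi)^d$, and Fatou's lemma applies.

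\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
(1) Since $T_\omega\ne0$ for $\omega\ne\one$, every filter bank contains a nonzero filter. Thus $m+1\le\tau\le2m$ by Lemma~\ref{lem:cb} and Theorem~\ref{thm:main}. If $\tau<2m$, then Lemma~\ref{lem:cb} gives item (i) of Lemma~\ref{lem:line}. The claim now follows from that lemma.

(2) Define
\[
p(z):=N^{-2}\sum_{\gamma,\gamma'\in\Gamma}z^{\gamma-\gamma'},\qquad a_0:=\sum_{n=m}^{2m-1}\binom{2m-1}{n}p^n(1-p)^{2m-1-n}.
\]
On the torus, $p\ge0$ and $\sum_\omega p(\omega z)=1$, and $p(\one)=1$. Hence $1-a_0\in\cI^{2m}$ and $\sr(a_0,\dm)\ge2m$. Consider $2m-1$ independent trials in which the outcome $\omega$ has probability $p(\omega z)$. Then $a_0(\omega z)$ is the probability that $\omega$ occurs at least $m$ times. These events are disjoint, so $a_0$ satisfies \eqref{qmf}.

For $j\in\Z^d$ with $j_1=1$, put
\[
h:=\tfrac19\,4^{-m}(2-z_1-z_1^{-1})^m,\qquad a:=a_0\cdot\bigl(1-h\,(2+z^j)\bigr).
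\]
On the torus, $0\le h\le\frac19$ and $|1-h(2+z^j)|^2\le1-2h+9h^2\le1-h$. So $a$ satisfies \eqref{qmf} and $1-|a|^2\ge h$. Together with $1-a\in\cI^{2m}$, this gives $m_a=m$.

The lexicographically largest exponent of $a(z^{-1})a(z)$ is $v+j$, where $v$ does not depend on $j$ and $v_1>0$. Choose $j$ so that $k:=v+j=(v_1+1,1,0,\ldots,0)$. Then $k$ is primitive and $T_{\one,k}(w)=c(w+w^{-1}-2)$ with $c\ne0$. Since $m\ge2$, condition \eqref{line} fails.

(3) Here $G=\{-1,1\}^d$, and we take $\Gamma=\{0,1\}^d$. Write $\{m,m+1\}=\{n,r\}$ with $n$ odd and $r$ even. Then $n\ge3$ and $2\le r<2m$. For a small $\varepsilon>0$ put
\[
B:=\prod_{i=1}^d\Bigl(\frac{1+z_i}2\Bigr)^n,\qquad a:=B+\varepsilon(1-z_1^2)^r.
\]
Then $\sr(a,2I_d)=m$. Let $u_\gamma$ denote the part of a filter $u$ supported on $\gamma+2\Z^d$. Since $n$ is odd, the reflection $x_i\mapsto n-x_i$ preserves $B$ and changes the parity of $x_i$. As $B$ is a tensor product, it follows that $g:=B_\gamma(z^{-1})B_\gamma(z)$ does not depend on $\gamma$. We have $a_\gamma=B_\gamma$ for $\gamma\ne0$. Put $E:=a_0(z^{-1})a_0(z)-g$, so that on the torus
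\[
E=2\varepsilon\operatorname{Re}\bigl(\overline{B_0}\,(1-z_1^2)^r\bigr)+\varepsilon^2|1-z_1^2|^{2r}.
\]
With $z_i=e^{-i\xi_i}$ and a constant $C$ independent of $\varepsilon\le 1$,
\[
\sum_\omega|a(\omega z)|^2=\prod_i\bigl(\cos^{2n}\tfrac{\xi_i}2+\sin^{2n}\tfrac{\xi_i}2\bigr)+2^dE\le1-(\tfrac12-C\varepsilon)\sin^2\xi_1.
\]
Hence \eqref{qmf} holds for small $\varepsilon$. Let $D:=z_1\partial/\partial z_1$. Then $E\in\cI^r$ and, because $r$ is even, $(D^rE)(\one)=2^{r+1-d}r!\,\varepsilon\ne0$.

Let $\Theta$ be any moment correcting filter, and let $\omega\ne\one$. The part of $T_\omega$ supported on $2\Z^d$ is
\[
-\Theta(z^2)\sum_\gamma\omega^\gamma a_\gamma(z^{-1})a_\gamma(z)=-\Theta(z^2)E(z),
\]
which does not depend on $\omega$. Consider the moments
\[
\mu_{\omega,\gamma}:=\sum_{j\in\gamma+2\Z^d}T_\omega[j]\,j_1^r=2^{-d}\sum_{\eta\in G}\eta^\gamma(D^rT_\omega)(\eta).
\]
We have $\mu_{\omega,0}=\mu:=-(D^rE)(\one)\ne0$. At $\eta\notin\{\one,\omega\}$, the polynomial $T_\omega$ vanishes to order $2m>r$. Therefore $\mu_{\omega,\gamma}=\mu$ whenever $\omega^\gamma=1$.

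Suppose that \eqref{line} holds. If $k$ is primitive and $\omega^k=1$, then $(1-w)^{2m}$ divides $T_{\omega,k}$, so $\sum_{j\in\Z k}T_\omega[j]j_1^r=0$. Add these equations over all lines $\Z k$ and all $\omega\ne\one$ with $\omega^k=1$. Each line occurs with exactly $2^{d-1}-1$ values of $\omega$. The points $j\in2\Z^d$ therefore contribute $(2^{d-1}-1)\mu$. Every other point of $\Z k$ is congruent to $k$ modulo $2$, so these points contribute
\[
\sum_{\gamma\ne0}\ \sum_{\omega\ne\one,\ \omega^\gamma=1}\mu_{\omega,\gamma}=(2^d-1)(2^{d-1}-1)\mu.
\]
The total is $2^d(2^{d-1}-1)\mu\ne0$, a contradiction. By item (1), $\tau(a,\Theta,m)=2m$.
\end{proof}

\section{Proof of Theorem~\ref{thm:generic} on Filters Supported on Lines}

We argue by duality. If no suitable $\Theta$ exists, certain homogeneous functions satisfy a linear identity on $\Z^d$. We extend this identity to many rational points, and then show that it forces the functions to behave like polynomials, which is impossible.

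Call $A\subseteq\Z^d$ \emph{large} if, for every $D_0\in\N$, it contains a coset of $D\Z^d$ for some $D\in\N$ coprime to $D_0$. By the Chinese remainder theorem, finite intersections of large sets are large. The preimage of a large set under $y\mapsto Uy+j$, with $U$ a nonsingular integer matrix and $j\in\Z^d$, is large too.

Let $\cM$ be the space of functions $\Z^d\to\C$ modulo those that vanish on a large set. The constant $1$ is nonzero in $\cM$. The operators $S^jh:=h(\cdot+j)$ and $\sigma h:=h(\dm\,\cdot)$ act on $\cM$, and $\cM$ is a module over the Laurent polynomials, with $z^j$ acting as $S^j$. For a filter $g$ and $t\in\N$, we write $g(S^t):=\sum_jg[j]S^{tj}$.

The use of pairwise coprime integers in arithmetic progression in the next lemma is borrowed from the work of Dulio, Gardner and Peri \cite{dgp} on discrete point X-rays.

\begin{lemma}\label{lem:crt}
Let $v_1,\ldots,v_n\in\Z^d$ and $R\in\N$. Let $F=F_1+\cdots+F_n$ be a function on $\Z^d\times(1+N\N_0)$ such that $\nu\mapsto F_i(y+\nu v_i,t+\nu N)$ is a polynomial of degree less than $R$ on $\N_0$, for all $i,y,t$. Suppose that $F(y,t)=0$ whenever $y\in t\Z^d$. Then there is $Q\in N\N$ such that $F(\cdot,t)=0$ in $\cM$ for all $t\in1+Q\N_0$.
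\end{lemma}

\begin{proof}
Put $P:=(R+1)^n$ and $Q:=N\cdot P!$. Fix $t\in1+Q\N_0$ and $D_0\in\N$. Let $\lambda$ be the product of the primes that divide $P!D_0$ but not $t$. The product of the $R$th forward differences with steps $\lambda(R+1)^{i-1}(v_i,N)$, $1\le i\le n$, annihilates $F$. Using expansions in base $R+1$, we see that $F(y,t)$ is a linear combination of the values
\[
F(y+w_p,D_p),\qquad D_p:=t+pN\lambda,\quad1\le p<P,
\]
where $w_p\in\Z^d$ does not depend on $y$.

Let $q$ be a prime factor of $P!D_0N\lambda$. If $q\nmid t$, then $q\mid N\lambda$. If $q\mid t$, then $q\nmid pN\lambda$. In both cases $q\nmid D_p$. Since $D_p-D_{p'}=(p-p')N\lambda$, the $D_p$ are pairwise coprime, and they are coprime to $D_0$. Hence the congruences $y+w_p\in D_p\Z^d$ define a coset of $(\prod_pD_p)\Z^d$, and $F(\cdot,t)$ vanishes on it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(1)]
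Use \eqref{T} to define $T_\omega^\Theta$ for every complex filter $\Theta$, and put $g_\omega:=a(z^{-1})a(\omega z)$. It suffices to find a complex $\Theta$ with $\Theta(\one)=1$ and $T_\omega^\Theta\in W_\omega$ for all $\omega$. Indeed, the substitution $z\mapsto\omega^{-1}z^{-1}$ and conjugation of coefficients show that $\Theta(z^{-1})$ and the conjugate of $\Theta$ then have the same property. Averaging gives a moment correcting filter. The resulting pair is $m$-admissible because $W_\one\subseteq\cI^{2m}$, and Lemma~\ref{lem:line} applies. Suppose that no such $\Theta$ exists.

\smallskip
\emph{Step 1: the dual identity.} The functional $\Theta\mapsto\Theta(\one)$ vanishes on the kernel of the linear map $\Theta\mapsto(T_\omega^\Theta+W_\omega)_{\omega\in G}$, so it factors through this map. Hence there are functions $h_\omega:\Z^d\to\C$ with $\sum_jh_\omega(j)f[j]=0$ for all $f\in W_\omega$ and, taking $\Theta=z^y$,
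\begin{equation}\label{dual}
h_\one(y)-\sum_{\omega\in G}\sum_jg_\omega[j]\,h_\omega(\dm y+j)=1,\qquad y\in\Z^d.
\end{equation}
For primitive $k$, the sequence $n\mapsto h_\omega(nk)$ satisfies the linear recurrence with characteristic polynomial $((1-w)(1-\omega^kw))^m$. If $\omega^k=1$, it is a polynomial of degree less than $2m$. Otherwise it equals $A(n)+\omega^{-nk}B(n)$ with polynomials $A,B$ of degree less than $m$. Since $\omega^N=\one$, there are unique functions $h_{\omega,r}$ such that
\[
h_\omega(tj)=\sum_{r=0}^{2m-1}t^rh_{\omega,r}(j),\qquad t\in1+N\Z,\ j\in\Z^d.
\]
The explicit form on each line gives the following properties:
\begin{enumerate}
\item[(a)] $h_{\omega,r}(tj)=t^rh_{\omega,r}(j)$ for $t\in1+N\Z$, and for all $t\in\N$ if $\omega=\one$ or $r\ge m$;
\item[(b)] $h_{\omega,r}(j)=0$ if $r\ge m$ and $\omega^j\ne1$;
\item[(c)] $h_{\one,0}$ is the constant $h_\one(0)$.
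\end{enumerate}
Define
\[
F(y,t):=\sum_rt^{2m-r}\Bigl(h_{\one,r}(y)-\sum_{\omega,j}g_\omega[j]\,h_{\omega,r}(\dm y+tj)\Bigr)-t^{2m}.
\]
By (a) and \eqref{dual}, $F(y,t)=0$ for $t\in1+N\N_0$ and $y\in t\Z^d$. The terms with index $j$ are polynomials of degree at most $2m$ along the integer vector $(-N\dm^{-1}j,N)$. The other terms are such polynomials along $(0,N)$. By Lemma~\ref{lem:crt}, there is $Q\in N\N$ such that
\begin{equation}\label{dualt}
\sum_rt^{-r}\Bigl(h_{\one,r}-\sigma\sum_\omega g_\omega(S^t)h_{\omega,r}\Bigr)=1\quad\text{in }\cM,\qquad t\in1+Q\N_0.
\end{equation}

\smallskip
\emph{Step 2: the shifts of the $h_{\omega,r}$ span a finite-dimensional subspace of $\cM$.} Let $g_{\omega,\gamma}$ and $h_{\omega,r,\gamma}$ be the parts of $g_\omega$ and $h_{\omega,r}$ supported on $\gamma+\dm\Z^d$. Let $f_r$ be the function supported on $\dm\Z^d$ with $f_r(\dm y)=h_{\one,r}(y)-\delta_{r,0}$. For $t\in1+Q\N_0$, the function
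\[
\Phi_t:=\sum_rt^{-r}\Bigl(f_r-\sum_{\omega,\gamma}g_{\omega,\gamma}(S^t)h_{\omega,r,\gamma}\Bigr)
\]
is supported on $\dm\Z^d$, and $\sigma\Phi_t=0$ in $\cM$ by \eqref{dualt}. If $D$ is coprime to $N$, then $D\Z^d\cap\dm\Z^d=D\dm\Z^d$. It follows that $\Phi_t=0$ in $\cM$.

Let $\cN\subseteq\cM$ be the submodule generated by all $f_r$ and $h_{\omega,r,\gamma}$, and let $Z\subseteq(\C\setminus\{0\})^d$ be the zero set of its annihilator. Let $\zeta\in Z$. By Nakayama's lemma, there is a nonzero linear functional $\varphi$ on $\cN$ with $\varphi(S^jh)=\zeta^j\varphi(h)$. Put
\[
U_r(z):=\varphi(f_r)-\sum_{\omega,\gamma}\varphi(h_{\omega,r,\gamma})g_{\omega,\gamma}(z),\qquad c_{r,\rho}:=\sum_{j:\ \zeta^{Qj}=\rho}U_r[j]\zeta^j.
\]
Applying $\varphi$ to $\Phi_{1+Q\nu}$ gives $\sum_{r,\rho}c_{r,\rho}(1+Q\nu)^{2m-r}\rho^\nu=0$ for all $\nu\in\N_0$. By the linear independence of exponential polynomials, all $c_{r,\rho}$ vanish.

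Suppose that $\zeta$ has infinite order. Then the lattice $\{j:\zeta^{Qj}=1\}$ has rank less than $d$, so it is orthogonal to some $\lambda\in\Z^d\setminus\{0\}$. Thus $\lambda\cdot j$ is constant in each sum $c_{r,\rho}$, and $U_r(\zeta w^\lambda)=0$ identically in $w$. The polynomials $g_{\omega,\gamma}=N^{-1}\sum_\eta\eta^{-\gamma}g_\omega(\eta z)$ arise from the $N^2$ products in \eqref{nondeg} by an invertible linear transformation. Nondegeneracy therefore forces $\varphi$ to vanish on all generators of $\cN$, which is impossible.

So $Z$ consists of points of finite order. Being a countable algebraic set, it is finite, and hence $\cN$ has finite dimension. Let $\cM_\zeta$ be the set of elements of $\cM$ annihilated by a power of the ideal of $\zeta$. The sum of the spaces $\cM_\zeta$ is direct, and we have shown that $h_{\omega,r}\in\bigoplus_{\zeta\in Z}\cM_\zeta$.

Choose $n\in\N$ with $\zeta^n=\one$ for all $\zeta\in Z$. The map $h\mapsto h(n\,\cdot)$ sends $\cM_\zeta$ into $\cM_{\zeta^n}$. So (a) gives $h_{\omega,r}\in\cM_\one$ if $\omega=\one$ or $r\ge m$. Multiplication by the character $j\mapsto\omega^j$ sends $\cM_\one$ into $\cM_\omega$, and by (b) it fixes $h_{\omega,r}$ when $r\ge m$. Consequently,
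\begin{equation}\label{vanish}
H_r:=h_{\one,r}\in\cM_\one\ \text{ for all }r,\qquad h_{\omega,r}=0\text{ in }\cM\ \text{ for }\omega\ne\one,\ r\ge m.
\end{equation}

\smallskip
\emph{Step 3: the contradiction.} On $\cM_\zeta$ we have $S^j=\zeta^j\exp(j\cdot\partial)$, where the operators $\partial_i:=\log(\zeta_i^{-1}S^{e_i})$ commute and are locally nilpotent. From $S^j\sigma=\sigma S^{\dm j}$ we get $\sigma\cM_\zeta\subseteq\cM_{\zeta^{\dm}}$, and $p(\partial)\sigma=\sigma p(\dm^\tp\partial)$ for every polynomial $p$.

Take the $\cM_\one$-component of \eqref{dualt}. Only the components of $h_{\omega,r}$ in $\cM_\zeta$ with $\zeta\in G$ contribute, and on these $g_\omega(S^t)=g_\omega(\zeta\exp(t\partial))$. We obtain an identity between Laurent polynomials in $t$ with coefficients in $\cM$. For $\omega\ne\one$, the sum rules show that $g_\omega$ vanishes to order $m$ at every point of $G$. By \eqref{vanish}, the terms with $\omega\ne\one$ thus contain only positive powers of $t$.

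Expand $g_\one(\exp x)=\sum_lA_l(x)$ into homogeneous polynomials, with $A_0=1$. The coefficients of $t^{-l}$ give
\begin{equation}\label{coef}
H_l-\sigma\sum_{r=l}^{2m-1}A_{r-l}(\partial)H_r=\delta_{l,0},\qquad0\le l<2m.
\end{equation}
For a polynomial $p$ of degree less than $2m$ with homogeneous parts $p_l$, put $\Lambda(p):=\sum_lp_l(\partial)H_l$. Let $\mathcal Rp$ be the Taylor polynomial of degree $2m-1$ of $p(\dm^\tp x)g_\one(\exp x)$. Applying $p_l(\partial)$ to \eqref{coef} and summing over $l$ yields
\[
\Lambda(p)-\sigma\Lambda(\mathcal Rp)=p(0).
\]
By (c), $\sigma\Lambda(1)=\Lambda(1)$. Hence $p^*:=\mathcal R1-1$ satisfies $p^*(0)=0$ and $\sigma\Lambda(p^*)=-1$.

The space of polynomials $p$ with $p(0)=0$ is invariant under $\mathcal R$, and on it $\Lambda(p)=\sigma\Lambda(\mathcal Rp)$. Let $\chi$ be the characteristic polynomial of $\mathcal R$ on this space. Since $\mathcal R$ is block triangular with respect to the degree, the roots of $\chi$ are nonempty products of eigenvalues of $\dm$. So $\chi(1)\ne0$. By induction, $\sigma^{i+1}\Lambda(\mathcal R^ip^*)=-1$ for all $i\ge0$. As $\sigma$ fixes constants, $\sigma^{1+\deg\chi}\Lambda(\mathcal R^ip^*)=-1$ for $0\le i\le\deg\chi$. The Cayley--Hamilton theorem now gives
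\[
0=\sigma^{1+\deg\chi}\Lambda(\chi(\mathcal R)p^*)=-\chi(1)
\]
in $\cM$, which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}(2)]
Let $V$ be the space of complex filters supported in $[-n,n]^d$ that vanish to order $m$ on $G\setminus\{\one\}$. It is the complexification of its real subspace. For large $n$ it contains the low-pass filter $(N^{-1}\sum_{\gamma\in\Gamma}z^\gamma)^m$.

Fix $\lambda\ne0$. Replacing $\lambda$ by $-\lambda$ if necessary, we may assume that $\lambda_i=\|\lambda\|_\infty$ for some $i$. The pairs $(\zeta,a)$ for which the polynomials \eqref{nondeg} are dependent on $z=\zeta w^\lambda$ form an algebraic set. Its fibres $B_\zeta\subseteq V$ are cones.

Write $\Gamma=\{\gamma_1,\ldots,\gamma_N\}$, fix an integer $C$ with $NC>4\max_p\|\gamma_p\|_1$, and put $x:=z_i^{NC}$. For a univariate polynomial $u$ of degree at most $d$, consider
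\[
a=\sum_{p=1}^Na_p,\qquad a_p:=u(z_i^N)\,z^{\gamma_p}x^p(1-x^{Np})^m.
\]
These filters form a subspace of $V$ of dimension $d+1$, once $n$ exceeds a bound depending only on $\dm$ and $m$. Since $a_p$ is the part of $a$ on the coset of $\gamma_p$, the products in \eqref{nondeg} and the products $a_p(z^{-1})a_{p'}(z)$ differ by an invertible linear transformation.

Let $u\ne0$ and substitute $z=\zeta w^\lambda$. Apart from a common nonzero factor, $a_p(z^{-1})a_{p'}(z)$ has highest exponent
\[
\lambda\cdot(\gamma_{p'}-\gamma_p)+NC\lambda_i\bigl((mN+1)p'-p\bigr)
\]
in $w$. By the choice of $C$, these $N^2$ numbers are distinct, so the products are linearly independent. They all vanish where $x=1$, so the constant $1$ is not in their span. Thus $B_\zeta$ meets our subspace only at $0$, and it therefore has codimension at least $d+1$.

Since $\zeta$ ranges over a variety of dimension $d$, the cone $\bigcup_\zeta B_\zeta$ lies in the zero set of a nonzero homogeneous polynomial on $V$. This zero set meets the real hyperplane $a(\one)=1$ in a null set. Taking the union over the countably many $\lambda$ completes the proof.
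\end{proof}

For large $n$, the filters with $\phi\in L_2(\R^d)$ contain an open subset of the affine space in Theorem~\ref{thm:generic}(2). To see this, note that $1-\sum_\omega|a(\omega z)|^2$ is an even trigonometric polynomial in $\vartheta=\dm^\tp\xi$ that vanishes at $0$. For $a=(N^{-1}\sum_\gamma z^\gamma)^m\prod_i\frac{1+z^{\dm e_i}}2$ it is at least $1-\prod_i\cos^2(\vartheta_i/2)$. Hence \eqref{qmf} persists under small perturbations within this space.

\section{Examples of Quasi-tight Framelets with Sparse High-pass Filters}

Our first example attains the optimal number of taps and the optimal widths together.

\begin{example}
Let $\dm=\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$ and $\Theta=1$. Let $\wh a=1-xy$, where $x:=\sin^2(\xi_1/2)$ and $y:=\sin^2(\xi_2/2)$. This $3\times3$ filter is taken from \cite[Example~6]{dh}, where it is found that $m_a=2$ and $\phi\in L_2(\R^2)$. With $\gamma$ running over $\{0,e_1\}$, take the six filters
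\[
\tfrac14\nabla_{e_1}^2\td_0,\qquad\tfrac14\nabla_{e_2}^2\td_0,\qquad\tfrac{\sqrt2}{16}\nabla_{e_1}\nabla_{2e_2}\td_\gamma,\qquad\tfrac{\sqrt2}{16}\nabla_{e_2}\nabla_{2e_1}\td_\gamma
\]
with the sign $+1$, and the four filters
\[
\tfrac{\sqrt2}8\nabla_{e_1}\nabla_{e_2}\td_\gamma,\qquad\tfrac14\nabla_{e_1+e_2}\nabla_{e_1-e_2}\td_0,\qquad\tfrac1{16}\nabla_{2e_1}\nabla_{2e_2}\td_0
\]
with the sign $-1$. Put $x':=1-x$ and $y':=1-y$. For $\omega=\one$, the left side of \eqref{bank} is
\[
x^2+y^2+xyy'+xx'y-xy-(x-y)^2-xx'yy'=1-(1-xy)^2.
\]
For $\omega=-\one$, the filters indexed by $\gamma$ cancel in pairs, and what remains is
\[
-xx'-yy'-(x-y)^2-xx'yy'=-(1-xy)(1-x'y').
\]
So this is a quasi-tight filter bank. Each filter has two vanishing moments, has at most four taps, and fits in a $3\times3$ array. Three taps are impossible, since $T_{\one,(2,1)}(w)=\frac1{64}(w+w^{-1}-2)$ violates \eqref{line}.
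\end{example}

The second example shows that the term $m^2+m$ in Theorem~\ref{thm:main} cannot simply be dropped.

\begin{example}
Let $m\ge3$ and $d=3m-1$. Let $\dm$ be a dilation matrix with $G=\{\one,-\one\}$, for instance a suitable $GL_d(\Z)$-conjugate of the companion matrix of $X^d-2$. Put
\[
a:=\sum_{S\subseteq\{1,\ldots,d\},\ \#S<2m}\ \prod_{i\in S}\frac{1-z_i}2\prod_{i\notin S}\frac{1+z_i}2.
\]
Then $1-a\in\cI^{2m}$ and $\sr(a,\dm)\ge m$, and all widths of $a$ are at most one. However, a nonzero filter in $\cI^m$ supported in $\{0,1\}^d$ has at least $2^m>2m$ taps. This follows by induction on $m$: splitting it along a coordinate that is not constant on its support gives two nonzero filters in $\cI^{m-1}$.
\end{example}

We close with what is not settled here. First, our constructions give no control of the signs $\eps_\ell$, so the framelets are in general not tight. Second, the proof of Theorem~\ref{thm:generic} gives no bound on the support of $\Theta$ and does not make $\wh\Theta$ nonnegative. Third, nondegeneracy is only a sufficient condition, and it fails for tensor product B-spline filters when $d\ge2$. Theorem~\ref{thm:sharp}(3) shows that some hypothesis is needed, but we have no exact description of the low-pass filters for which some $\Theta$ satisfies \eqref{line}.

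\end{document}
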